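\documentclass[twocolumn,nofootinbib,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\M}{{\cal M}^2}
\newcommand{\BR}{\text{BR}}

\begin{document}

\title{Capping HH production: Optimal bounds and saturating benchmarks
for two Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest di-Higgs rates that an extended Higgs sector can hide from
single Higgs measurements are usually estimated with parameter scans.
A scan exhibits large rates but cannot rule out larger ones. For the most
general CP-violating two-Higgs-doublet model we determine exactly which
tree-level trilinear couplings are compatible with a stable vacuum.
Together with perturbative unitarity, this bounds the coupling of a heavy
scalar $X$ to two 125~GeV Higgs bosons by
$v|g_{hhX}|\le(1-\kappa_V^2)^{1/2}\,[3m_X^2+(422~\text{GeV})^2]$, and
neither constant can be lowered. The resonant $hh$ rate is thereby limited
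by the $ZZ$ and $Zh$ rates of the same state, whatever its Yukawa couplings.
With CP conservation, the optimal ceiling on the $hh/ZZ$ ratio is 23.5 at
300~GeV and 14.6 at 500~GeV, well above the decoupling value of 9. Above the
top threshold we bound the resonant cross section by $\kappa_V$ alone,
including overlapping resonances. We also limit the decays into exotic Higgs
pairs and construct Type~1 benchmarks that nearly saturate the bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The couplings of the 125~GeV Higgs boson $h$ agree with the Standard Model
(SM), and no second scalar has been established. It is therefore important
to know how large a di-Higgs signal can be while single Higgs physics remains
inconspicuous.

Basler, Dawson, Englert and M\"uhlleitner~\cite{Basler} studied this question
with scans of the CP-violating 2-Higgs-Doublet Model (C2HDM) and of the
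Next-to-Minimal Supersymmetric SM (NMSSM). Their largest $hh$ cross section,
about 40 times the SM value, arises in the C2HDM Type~1 from resonances near
290~GeV. In Type~2 they found at most a factor 1.7. These maxima have been
updated in Ref.~\cite{Abouabid} and, most recently, in Ref.~\cite{Bench}.
Related numerical studies cover the trilinear couplings of the
2HDM~\cite{Jurciukonis,Arco} and resonant production in the singlet
model~\cite{Lewis}. Such searches approach the true maximum from below, and
they can miss narrow regions of parameter space.

The closest analytic result is due to Coloretti, Crivellin and
Haber~\cite{CCH}. In the decoupling limit, with small mixing and quartic
couplings of at most order one, they find
$\Gamma(X\to hh)/\Gamma(X\to ZZ)\approx 9.4\pm0.25$ for masses between
500~GeV and 1~TeV. This is an asymptotic relation and not a bound. It also
does not extend to the low masses at which the largest rates occur.

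In this work we maximize over the Higgs potential analytically. Let $X$ and
$Y$ be the two non-SM-like neutral scalars. We write $\kappa_i$ for the
couplings to gauge boson pairs in SM units, and $s^2=1-\kappa_h^2$. For
$m_X\ge2m_h$ and $s^2\le1/2$, every 2HDM with a stable vacuum that respects
tree-level unitarity satisfies
\begin{subequations}
\label{eq:main}
\begin{align}
v|g_{hhX}|&\le s\,(3m_X^2+2m_h\Lambda)\,,\label{eq:mainA}\\
v|g_{hhX}|&\le|\kappa_X|\,(3m_X^2+2m_h\Lambda)
 +|\kappa_Y|\,s\,m_X\Lambda\,.\label{eq:mainB}
\end{align}
\end{subequations}
Here $\Lambda=v\sqrt{Z_2}\le713$~GeV measures the self-coupling of the doublet
without a vacuum expectation value (VEV). No expansion in the mixing or in
$v/m_X$ is made, and CP may be violated. The combination
$3m_X^2+2m_h\Lambda$ is optimal already within the model class scanned in
Ref.~\cite{Basler}. As in that work, the scalar couplings are taken at tree
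level.

Section~\ref{sec:model} introduces the model. In Sec.~\ref{sec:deriv} we find
the exact range of all neutral trilinear couplings, prove
Eq.~\eqref{eq:main} and convert it into limits on rates.
Section~\ref{sec:bench} establishes optimality and presents benchmarks, and
Sec.~\ref{sec:conc} contains our conclusions.

\section{The model}
\label{sec:model}
\subsection{The general 2HDM}
We work in the Higgs basis~\cite{Davidson}, where
$\langle H_1^0\rangle=v/\sqrt2$ and $\langle H_2\rangle=0$. The most general
renormalizable potential is
\begin{align}
V={}&Y_1H_1^\dagger H_1+Y_2H_2^\dagger H_2+(Y_3H_1^\dagger H_2+h.c.)\nonumber\\
&+\tfrac12Z_1(H_1^\dagger H_1)^2+\tfrac12Z_2(H_2^\dagger H_2)^2\nonumber\\
&+Z_3(H_1^\dagger H_1)(H_2^\dagger H_2)+Z_4|H_1^\dagger H_2|^2\nonumber\\
&+\big[\big(\tfrac12Z_5H_1^\dagger H_2+Z_6H_1^\dagger H_1\nonumber\\
&\qquad+Z_7H_2^\dagger H_2\big)H_1^\dagger H_2+h.c.\big]\,,
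\end{align}
with $Y_1=-Z_1v^2/2$ and $Y_3=-Z_6v^2/2$ by stationarity. It contains the
C2HDM of every Yukawa type as well as the aligned 2HDM~\cite{Pich}.

Following the bilinear approach of Refs.~\cite{Maniatis,Ivanov}, we use four
real gauge invariants that vanish in the vacuum,
\begin{equation}
\begin{gathered}
k_0=\frac{H_1^\dagger H_1}{v}-\frac v2\,,\qquad t=\frac{H_2^\dagger H_2}{v}\,,\\
k_1+ik_2=\frac{2H_1^\dagger H_2}{v}\,.
\end{gathered}
\end{equation}
Let $k=(k_0,k_1,k_2)^T$, $e=(1,0,0)^T$ and $P=1-ee^T$. The Cauchy--Schwarz
inequality gives
\begin{equation}
C\equiv\frac{2}{v^2}\left[(H_1^\dagger H_1)(H_2^\dagger H_2)
-|H_1^\dagger H_2|^2\right]\ge0\,,
\end{equation}
with equality for neutral fields. In the new variables,
\begin{equation}
\label{eq:CD}
C=vt-D\,,\qquad D\equiv\tfrac12k^TPk-2k_0t\,.
\end{equation}
The only term of $V$ that is linear in $(k,t)$ is $m_{H^\pm}^2vt$, where
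$m_{H^\pm}^2=Y_2+Z_3v^2/2$. Replacing $vt$ by $C+D$ and subtracting the
vacuum value $V_0$, we obtain
\begin{equation}
\label{eq:VF}
\begin{gathered}
V-V_0=F+m_{H^\pm}^2C\,,\\
F=\tfrac12k^T\M k+t\,b\cdot k+\tfrac12\Lambda^2t^2\,.
\end{gathered}
\end{equation}
Here $\Lambda^2=Z_2v^2$,
\begin{equation}
b=(-2Y_2,\;v^2\,\text{Re}Z_7,\;-v^2\,\text{Im}Z_7)^T\,,
\end{equation}
and
\begin{multline}
\M=m_{H^\pm}^2P\\
+\frac{v^2}{2}\begin{pmatrix}
2Z_1&2\text{Re}Z_6&-2\text{Im}Z_6\\
2\text{Re}Z_6&Z_4+\text{Re}Z_5&-\text{Im}Z_5\\
-2\text{Im}Z_6&-\text{Im}Z_5&Z_4-\text{Re}Z_5
\end{pmatrix}
\end{multline}
is the neutral mass matrix. The eleven real numbers
$(\M,b,\Lambda^2,m_{H^\pm}^2)$ are in one-to-one correspondence with
$(Y_2,Z_1,\dots,Z_7)$, so that they can be chosen independently.

We denote the orthonormal eigenvectors of $\M$ by $n_i$ and the eigenvalues by
$m_i^2$, with $i=h,X,Y$. The gauge couplings are $\kappa_i=e\cdot n_i$, and we
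abbreviate
\begin{equation}
c=\kappa_h\equiv\kappa_V>0\,,\qquad s^2=1-c^2=\kappa_X^2+\kappa_Y^2\,.
\end{equation}
The $ZXh$ vertex is proportional to $\kappa_Y$, and the $ZXY$ vertex to
$c$~\cite{GHOO}.

\subsection{Trilinear couplings}
In unitary gauge we write $H_1^0=(v+\phi_0)/\sqrt2$ and
$H_2^0=(\phi_1+i\phi_2)/\sqrt2$. Then $C=0$ and
\begin{equation}
k=\phi+\frac{\phi_0\phi-\frac12\phi_0^2\,e}{v}\,,\qquad
t=\frac{\phi^TP\phi}{2v}\,.
\end{equation}
The cubic part $V_3$ of Eq.~\eqref{eq:VF} is therefore given by
\begin{equation}
vV_3=\phi_0\,\phi^T\M\phi-\tfrac12\phi_0^2\,e^T\M\phi
+\tfrac12(\phi^TP\phi)\,b\cdot\phi\,.
\end{equation}
Its third derivative along $n_i,n_j,n_l$ defines the coupling $g_{ijl}$,
\begin{equation}
\label{eq:g}
v\,g_{ijl}=a_{ijl}+b\cdot w_{ijl}\,,
\end{equation}
where, summing over cyclic permutations of $(i,j,l)$,
\begin{equation}
\label{eq:aw}
\begin{split}
a_{ijl}&=\sum_{\text{cyc}}\left(2\kappa_im_j^2\delta_{jl}
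-\kappa_i\kappa_j\kappa_l\,m_i^2\right),\\
w_{ijl}&=\sum_{\text{cyc}}(\delta_{jl}-\kappa_j\kappa_l)\,n_i\,.
\end{split}
\end{equation}
This is the physical parametrization of Ref.~\cite{GHOO} in vector form. Once
the masses and mixing angles are fixed, all ten couplings depend only on $b$.

\section{Details of the Derivation}
\label{sec:deriv}
\subsection{Constraints}
We impose the theoretical constraints of Ref.~\cite{Basler}. The vacuum must be
\emph{stable}, {\it i.e.}\ $V\ge V_0$ for all fields. Tree-level unitarity
requires the eigenvalues of the Hermitian $2\to2$ scattering matrices to be at
most $8\pi$ in modulus. Since $3Z_2$ is a diagonal entry of the isosinglet
matrix~\cite{Ginzburg,Tools}, this implies
\begin{equation}
\label{eq:unit}
\Lambda\le\Lambda_{\max}=v\sqrt{8\pi/3}=712.7~\text{GeV}\,.
\end{equation}
Our upper bounds use no other consequence of unitarity. All numbers below are
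evaluations of closed expressions with $v=246.22$, $m_h=125.09$, $m_Z=91.19$,
$m_W=80.36$ and $m_t=172.5$, all in GeV.

\subsection{The allowed couplings}
Criteria that decide whether a given 2HDM potential has a stable vacuum are
known~\cite{Maniatis,Ivanov,IvanovSilva}. To maximize over potentials we need
a version that is linear in $b$. We obtain it from Yakubovich's
S-lemma~\cite{Slemma}, which states the following. Let $F$ and $D$ be real
quadratic forms, with $D>0$ somewhere and $F\ge0$ wherever $D\ge0$. Then
$F-\zeta D$ is positive semidefinite for some $\zeta\ge0$.

Assume that the vacuum is stable, and take any $(k,t)$ with $D>0$ and $t\ne0$.
Rescale it by the factor $vt/D$. The rescaled point has $t>0$ and, by
Eq.~\eqref{eq:CD}, $C=0$. It is realized by the neutral fields
\begin{equation}
H_2^0=\sqrt{vt}\,,\qquad H_1^0=\frac{v(k_1-ik_2)}{2\sqrt{vt}}\,,
\end{equation}
because $C=0$ then gives $|H_1^0|^2=v^2/2+vk_0$. Hence $F=V-V_0\ge0$ at this
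point. As $F$ is homogeneous of degree two, $F\ge0$ at the original point as
well. The form $D$ is nondegenerate and indefinite, so the points considered
are dense in $\{D\ge0\}$ and the S-lemma applies. There is thus a $\zeta\ge0$
such that
\begin{equation}
\label{eq:LMI}
\begin{pmatrix}\M-\zeta P&p\\p^T&\Lambda^2\end{pmatrix}\succeq0\,,
\qquad p\equiv b+2\zeta e\,,
\end{equation}
where $\succeq0$ means positive semidefinite.

Conversely, Eqs.~\eqref{eq:CD} and \eqref{eq:VF} give the identity
\begin{equation}
\label{eq:SOS}
V-V_0=(F-\zeta D)+\zeta\,vt+(m_{H^\pm}^2-\zeta)\,C\,.
\end{equation}
If Eq.~\eqref{eq:LMI} holds and we choose $m_{H^\pm}^2\ge\zeta$, all three
terms are non-negative and the vacuum is stable. At fixed $\M$ and $b$, this
choice does not affect $g_{ijl}$.

Condition~\eqref{eq:LMI} says that $N=\M-\zeta P\succeq0$ and that $p$ lies in
the ellipsoid
\begin{equation}
\label{eq:ell}
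|p\cdot w|\le\Lambda\sqrt{w^TNw}\qquad\text{for all }w\,.
\end{equation}
For given $w$, equality holds at $p=\pm\Lambda Nw/\sqrt{w^TNw}$, or at $p=0$
if the root vanishes. The allowed $b$ form a convex set, since
Eq.~\eqref{eq:LMI} is linear in $(b,\zeta)$. We arrive at our first result.

\medskip
\noindent{\bf Exact range.} {\it Fix the neutral masses, the mixing matrix and
$Z_2$. In 2HDMs with a stable vacuum, $v\,g_{ijl}$ takes precisely the values
between $\min_\zeta G_-$ and $\max_\zeta G_+$, where
\begin{equation}
\label{eq:range}
G_\pm(\zeta)=a-2\zeta\,e\cdot w\pm\Lambda\sqrt{w^T(\M-\zeta P)w}\,.
\end{equation}
Here $a=a_{ijl}$, $w=w_{ijl}$, and $\zeta$ runs over all $\zeta\ge0$ with
$\M-\zeta P\succeq0$.}
\medskip

The same formula applies to any real linear combination of couplings. We will
also need a simple limit on $\zeta$. The plane spanned by two eigenvectors
$n_i,n_j$ contains a unit vector $u$ orthogonal to $e$. From $u^TNu\ge0$ we get
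\begin{equation}
\label{eq:zeta}
0\le\zeta\le\max(m_i^2,m_j^2)\qquad\text{for any }i\ne j\,.
\end{equation}

\subsection{SM-like Higgs pairs}
We now prove Eq.~\eqref{eq:main}, assuming $m\equiv m_X\ge2m_h$ and
$s^2\le1/2$. For $g_{hhX}$, Eq.~\eqref{eq:aw} yields
$a=\kappa_X(2s^2m_h^2-c^2m^2)$ and $w=s^2n_X-2c\kappa_Xn_h$. It follows that
\begin{equation}
\label{eq:ghhX}
v\,g_{hhX}=\kappa_XT(\zeta)+p\cdot w\,,\qquad|p\cdot w|\le\Lambda W\,,
\end{equation}
with
\begin{align}
T(\zeta)&=(4-6s^2)\zeta+2s^2m_h^2-c^2m^2\,,\\
W^2&=s^4\Delta+\kappa_X^2\left[4c^2m_h^2-\zeta s^2(8-9s^2)\right],
\label{eq:W}
\end{align}
and $\Delta=m^2-\zeta$. By Eq.~\eqref{eq:zeta}, $0\le\Delta\le m^2$.

Dropping the negative term in Eq.~\eqref{eq:W} and using
$s^2=\kappa_X^2+\kappa_Y^2$ gives
\begin{equation}
W^2\le\kappa_X^2(4m_h^2+s^2\Delta)+\kappa_Y^2s^2\Delta
\le s^2(4m_h^2+s^2\Delta)\,.
\end{equation}
Since $\sqrt{4m_h^2+s^2\Delta}\le\omega\equiv2m_h+s^2\Delta/(4m_h)$, we have
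both
\begin{equation}
W\le s\,\omega\quad\text{and}\quad W\le|\kappa_X|\,\omega+|\kappa_Y|\,s\,m\,.
\end{equation}
Both parts of Eq.~\eqref{eq:main} therefore follow from
\begin{equation}
\label{eq:convex}
|T(\zeta)|+\frac{\Lambda s^2}{4m_h}(m^2-\zeta)\le3m^2\,,
\qquad0\le\zeta\le m^2\,.
\end{equation}
The left-hand side is convex in $\zeta$, so it suffices to check the
endpoints. At $\zeta=m^2$ it equals $(3-5s^2)m^2+2s^2m_h^2\le3m^2$. At
$\zeta=0$ we have $|T|\le m^2$, and the second term is at most $2m^2$ whenever
$\Lambda\le16m_h$. Equation~\eqref{eq:unit} gives $\Lambda\le5.7m_h$, which
completes the proof.

The last term in Eq.~\eqref{eq:mainB} cannot be omitted. For $\kappa_X=\zeta=0$
and $p=\Lambda m\,n_X$, the bound becomes an equality. Such a CP-violating
state decays into $hh$ and $Zh$, but not into $ZZ$.

For $\kappa_Y=0$, which includes the CP-conserving case, we can also give the
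maximum at finite mixing. We choose $\kappa_X=s$ and define
\begin{equation}
\label{eq:alpha}
\alpha^2=c^2m_h^2+s^2m^2\,,\quad
\zeta_*=\frac{m_h^2m^2}{\alpha^2}\,,\quad
\delta=\frac{2c^2m_h^2-s^2m^2}{\alpha}\,.
\end{equation}
The $(h,X)$ block of $N$ has determinant $m_h^2m^2-\zeta\alpha^2$. Hence
$\zeta\le\zeta_*$, and this value is allowed if $m_Y^2\ge\zeta_*$. Moreover,
$W^2=s^2(s^2m^2+4c^2m_h^2-9s^2c^2\zeta)$, which equals $s^2\delta^2$ at
$\zeta_*$. The function $G_+=sT+\Lambda W$ is concave. It is non-decreasing up
to $\zeta_*$ provided that $(8-12s^2)\,\delta\ge9\Lambda s^2c^2$. In that case
\begin{equation}
\label{eq:exact}
\max\,v\,g_{hhX}=s\left[T(\zeta_*)+\Lambda\,\delta\right].
\end{equation}

\subsection{Exotic Higgs pairs}
The other resonant channels of Ref.~\cite{Basler} are treated in the same way,
again for $s^2\le1/2$. For $X\to hY$ with $m\ge m_h+m_Y$,
\begin{equation}
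v\,g_{hXY}=c\kappa_X\kappa_Y\Big(6\zeta-\sum_im_i^2\Big)+p\cdot w\,,
\end{equation}
where $w=-\kappa_X\kappa_Yn_h-c\kappa_Yn_X-c\kappa_Xn_Y$. As
$\zeta\le\max(m_h^2,m_Y^2)$, the bracket lies between $-2m^2$ and $4m^2$. We
also have $|\kappa_X\kappa_Y|\le s^2/2$ and
$w^TNw\le m^2(\kappa_X^2\kappa_Y^2+c^2s^2)\le s^2m^2$. Therefore
\begin{equation}
\label{eq:hY}
v|g_{hXY}|\le s\,m\,(\Lambda+2s\,m)\,.
\end{equation}

For $X\to YY$ with $m\ge2m_Y$, we replace $h$ by $Y$ in Eq.~\eqref{eq:ghhX}.
Then $T=(6\kappa_Y^2-2)\zeta+2(1-\kappa_Y^2)m_Y^2-\kappa_Y^2m^2$, which obeys
$|T|\le2m^2$ for $0\le\zeta\le m^2$. In addition,
$W^2\le m^2[(1-\kappa_Y^2)^2+\kappa_X^2\kappa_Y^2]\le m^2$, so that
\begin{equation}
\label{eq:YY}
v|g_{XYY}|\le m\,(\Lambda+2|\kappa_X|\,m)\,.
\end{equation}

At fixed $Z_2$, the leading terms of Eqs.~\eqref{eq:hY} and \eqref{eq:YY} for
$s\to0$ are attained at $\kappa_X=\zeta=0$. The width into $hY$ is thus of
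order $s^2$, while the widths into $YY$ and $ZY$ survive in the alignment
limit. This agrees with the hierarchy in the Type~1 scan of
Ref.~\cite{Basler}, where the maxima for $h$ plus the lighter exotic scalar
and for a pair of the latter are 49~fb and 3.2~pb.

\subsection{Results}
\label{sec:results}
\subsubsection{Limits from $ZZ$ and $Zh$ searches}
With $\Gamma_0=m^3/(32\pi v^2)$, the tree-level widths of $X$
are~\cite{Djouadi}
\begin{equation}
\label{eq:widths}
\begin{aligned}
\Gamma_{hh}&=\Gamma_0\beta_h\,(vg_{hhX}/m^2)^2\,,&
\Gamma_{ZZ}&=\Gamma_0\kappa_X^2f_Z\,,\\
\Gamma_{Zh}&=2\Gamma_0\kappa_Y^2f_{Zh}\,,&
\Gamma_{WW}&=2\Gamma_0\kappa_X^2f_W\,.
\end{aligned}
\end{equation}
Here $x_i=m_i^2/m^2$, $\beta_i=\sqrt{1-4x_i}$,
$f_V=\beta_V(1-4x_V+12x_V^2)$ and
$f_{Zh}=[(1-x_h-x_Z)^2-4x_hx_Z]^{3/2}$. We define
\begin{equation}
\label{eq:R}
\begin{gathered}
A=3+\frac{2m_h\Lambda_{\max}}{m^2}\,,\\
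R_{ZZ}=\frac{\beta_hA^2}{f_Z}\,,\qquad
R_{Zh}=\frac{\beta_h\Lambda_{\max}^2}{2m^2f_{Zh}}\,.
\end{gathered}
\end{equation}
In the narrow width approximation, the rates
$\sigma_f=\sigma(pp\to X)\,\BR(X\to f)$ are proportional to the partial widths.
Equation~\eqref{eq:mainB} then implies
\begin{equation}
\label{eq:rates}
\sqrt{\sigma_{hh}}\le\sqrt{R_{ZZ}\,\sigma_{ZZ}}
+s\sqrt{R_{Zh}\,\sigma_{Zh}}\,.
\end{equation}
This holds for any production mechanism, any Yukawa couplings and any further
decay modes of $X$. It turns present or projected single Higgs limits into a
ceiling on the resonant $hh$ rate.

Applying the Cauchy--Schwarz inequality to Eq.~\eqref{eq:mainB}, we also find
$\Gamma_{hh}\le\varrho\,(\Gamma_{ZZ}+\Gamma_{WW}+\Gamma_{Zh})$, and hence
\begin{equation}
\label{eq:BR}
\BR(X\to hh)\le\frac{\varrho}{1+\varrho}\,,\quad
\varrho=\frac{\beta_hA^2}{f_Z+2f_W}+s^2R_{Zh}\,.
\end{equation}
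The last term is absent for $\kappa_Y=0$. Numerical values are given in
Tab.~\ref{tab:ceil}.

\begin{table}[t]
\begin{tabular}{c|ccccc}\toprule
$m_X$ [GeV]&$A$&$R_{ZZ}$&$R_{Zh}$&$\BR_{\max}$&$K$\\\hline
280&5.27&23.2&5.81&0.88&--\\
300&4.98&23.5&4.77&0.88&--\\
400&4.11&18.0&2.10&0.85&45.7\\
500&3.71&14.6&1.21&0.83&22.1\\
800&3.28&11.0&0.42&0.78&27.9\\
1000&3.18&10.3&0.26&0.77&37.4\\\bottomrule
\end{tabular}
\caption{The coefficients of Eqs.~\eqref{eq:R} and \eqref{eq:K}, and the
ceiling~\eqref{eq:BR} for $\kappa_Y=0$. For general $\kappa_Y$ and $s\le0.25$,
the latter rises by less than 0.01.\label{tab:ceil}}
\end{table}

\subsubsection{Limits from the Higgs coupling alone}
Above the top threshold, the coupling that produces $X$ also makes it decay.
We consider gluon fusion through the top loop at leading order. Let $y_e$ and
$y_o$ be the scalar and pseudoscalar top couplings of $X$ in SM units. Then
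$\sigma(gg\to X)=\sigma_ey_e^2+\sigma_oy_o^2$ and
$\Gamma_{t\bar t}=\Gamma_ey_e^2+\Gamma_oy_o^2$, where $\sigma_e$ is the cross
section of a SM-like scalar of mass $m$. The coefficients
satisfy~\cite{Djouadi}
\begin{equation}
\Gamma_e=\beta_t^2\,\Gamma_o=\frac{3m_t^2m\beta_t^3}{8\pi v^2}\,,\qquad
\frac{\sigma_o}{\sigma_e}=\frac{|f|^2}{|1+\beta_t^2f|^2}\,,
\end{equation}
with $f=-\frac14[\ln\frac{1+\beta_t}{1-\beta_t}-i\pi]^2$. Setting
$\eta=\max(1,\beta_t^2\sigma_o/\sigma_e)$ and using
$\Gamma_{\text{tot}}\ge\Gamma_{t\bar t}$, we get
$\sigma_{hh}\le\eta\,\sigma_e\Gamma_{hh}/\Gamma_e$. With
Eq.~\eqref{eq:mainA} this becomes
\begin{equation}
\label{eq:K}
\sigma_{hh}\le(1-\kappa_V^2)\,K\,\sigma_e\,,\qquad
K=\frac{\eta\,\beta_hA^2m^2}{12\,m_t^2\beta_t^3}\,.
\end{equation}
The Yukawa couplings, and with them $\tan\beta$, have dropped out.

The maximal $hh$ points of Ref.~\cite{Basler} contain two nearly degenerate
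resonances, so we extend Eq.~\eqref{eq:K} to the case in which both $X$ and
$Y$ lie above the top threshold. Write $A_i=A(m_i)$. The inequality between
arithmetic and geometric means gives
$\Lambda_{\max}/(m_iA_i)\le\sqrt{\Lambda_{\max}/(24m_h)}<1/2$. Applying
Eq.~\eqref{eq:mainB} to both states and using the triangle inequality, we
obtain the sum rule
\begin{equation}
\label{eq:sum}
\sum_{i=X,Y}\left(\frac{v\,g_{hhi}}{A_im_i^2}\right)^2
\le s^2\left(1+\frac s2\right)^2.
\end{equation}
For separated resonances, the summed rate is therefore at most
$(1+s/2)^2$ times the larger of the two bounds~\eqref{eq:K}.

For overlapping resonances we use the pole approximation, in which loop
functions and phase space factors are evaluated at a common mass $m$. The
couplings $y_e$, $y_o$ and $g=(g_{hhX},g_{hhY})^T$ are now two-vectors. The
propagator is $\Pi=[\hat s-\text{diag}(m_X^2,m_Y^2)+im\Gamma]^{-1}$, with a
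positive definite width matrix
$\Gamma\succeq\Gamma_ey_ey_e^T+\Gamma_oy_oy_o^T$. The resonant cross section is
\begin{align}
\sigma_{hh}&=\frac{\beta_h}{32\pi^2}\int d\hat s
\left(\sigma_e|y_e^T\Pi g|^2+\sigma_o|y_o^T\Pi g|^2\right)\nonumber\\
&\le\frac{\beta_h}{32\pi^2}\,\frac{\eta\,\sigma_e}{\Gamma_e}
\int d\hat s\;g^T\Pi^\dagger\Gamma\,\Pi\,g\,.
\end{align}
We now use the unitarity relation $\Pi^\dagger-\Pi=2im\,\Pi^\dagger\Gamma\Pi$.
Since all poles of $\Pi$ lie in the lower half plane, the integral of the
left-hand side is $2\pi i$. The last integral above thus equals $\pi|g|^2/m$,
and $\sigma_{hh}\le(\eta\sigma_e/\Gamma_e)\sum_i\Gamma(i\to hh)$. By
Eq.~\eqref{eq:sum}, the same bound holds as for separated resonances, including
their mutual interference.

\section{Benchmarks and Phenomenology}
\label{sec:bench}
\subsection{Type 1 Benchmarks}
Equation~\eqref{eq:SOS} suggests where to look for extremal points: the matrix
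in Eq.~\eqref{eq:LMI} should have rank one. This can be arranged with a softly
broken $\mathbb Z_2$ symmetry. Let $H_1=c_\beta\Phi_1+s_\beta\Phi_2$ and
$H_2=-s_\beta\Phi_1+c_\beta\Phi_2$, and consider
\begin{align}
V={}&\tfrac12\Big[\sqrt{\lambda_2}\big(\Phi_2^\dagger\Phi_2-\tfrac12v^2s_\beta^2\big)
-\sqrt{\lambda_1}\big(\Phi_1^\dagger\Phi_1-\tfrac12v^2c_\beta^2\big)\Big]^2\nonumber\\
&+m_A^2\,H_2^\dagger H_2+\tfrac12\bar\lambda v^2C\,,\qquad\bar\lambda\ge0\,.
\label{eq:family}
\end{align}
The square has the form of a supersymmetric $D$-term with unequal weights.
Every term is non-negative and vanishes in the vacuum, which is therefore
stable. In the conventions of Ref.~\cite{Basler}, this is the CP-conserving
limit of the C2HDM with
\begin{equation}
\begin{gathered}
\lambda_3=\bar\lambda-\sqrt{\lambda_1\lambda_2}\,,\quad
\lambda_4=-\bar\lambda\,,\quad\lambda_5=0\,,\\
m_{12}^2=m_A^2s_\beta c_\beta\,,\quad
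m_{H^\pm}^2=m_A^2+\tfrac12\bar\lambda v^2\,.
\end{gathered}
\end{equation}

Given $m$, $s$ and $\lambda_1$, we take $\alpha$ and $\zeta_*$ from
Eq.~\eqref{eq:alpha}, define $d=sc\,(m^2-m_h^2)/\alpha$, and set
\begin{equation}
\tan\beta=\frac{v\sqrt{\lambda_1}+\alpha}{d}\,,\quad
v\sqrt{\lambda_2}=\alpha+d\cot\beta\,,
\end{equation}
together with $m_A^2=\zeta_*$. The square bracket in Eq.~\eqref{eq:family} then
equals $\alpha k_0+dk_1-\gamma t$, where $\gamma=v\sqrt{\lambda_1}-d\cot\beta$.
Comparison with Eq.~\eqref{eq:SOS} gives
\begin{equation}
\zeta=\zeta_*\,,\quad\M=uu^T+\zeta_*P\,,\quad p=-\gamma u\,,\quad
\Lambda=|\gamma|\,,
\end{equation}
with $u=(\alpha,d,0)^T$. The CP-even block of $\M$ has first row
$(\alpha^2,\alpha d)$ and determinant $m_h^2m^2$. Its eigenvectors are thus
$n_h=(c,-s,0)^T$ and $n_X=(s,c,0)^T$, with the required masses. From
$\M e=\alpha u$ we get $u\cdot n_h=cm_h^2/\alpha$ and
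$u\cdot n_X=sm^2/\alpha$. Equation~\eqref{eq:ghhX} now yields
\begin{equation}
\label{eq:gfam}
v\,g_{hhX}=s\left[T(\zeta_*)+\gamma\,\delta\right],
\end{equation}
which for $\gamma>0$ is the maximum~\eqref{eq:exact}.

It remains to check the full unitarity conditions. For $\lambda_5=0$ the
eigenvalues are~\cite{Ginzburg} $\lambda_{1,2,3}$, $\lambda_3\pm\lambda_4$,
$\lambda_3+2\lambda_4$ and
\begin{equation}
\begin{gathered}
\tfrac32(\lambda_1+\lambda_2)\pm
\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}\,,\\
\tfrac12(\lambda_1+\lambda_2)\pm
\sqrt{\tfrac14(\lambda_1-\lambda_2)^2+\lambda_4^2}\,.
\end{gathered}
\end{equation}
For $\bar\lambda=2\sqrt{\lambda_1\lambda_2}$ we have $2\lambda_3+\lambda_4=0$,
and none of them exceeds $3\max(\lambda_1,\lambda_2)$ in modulus. We may
therefore choose any $\lambda_1\le8\pi/3$ and let $s\to0$. In this limit
$\lambda_2\to m_h^2/v^2$, $Z_2\to\lambda_1$, and
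\begin{equation}
\label{eq:limit}
v\,g_{hhX}/s\;\longrightarrow\;3m^2+2m_hv\sqrt{\lambda_1}\,.
\end{equation}
This proves that the coefficients 3 and 2 in Eq.~\eqref{eq:main} are optimal,
and so is $R_{ZZ}$ at every mass.\footnote{The constant $K$ is optimal in the
aligned 2HDM. There one can take $s\to0$ in Eq.~\eqref{eq:family} at fixed
scalar or pseudoscalar top coupling, so that $t\bar t$ dominates the width. We
do not claim that $K$ is reached in Type~1 or Type~2.} The effect is sizable
even for moderate couplings. For $\lambda_1=1$ and $m=500$~GeV,
Eq.~\eqref{eq:limit} gives $\Gamma_{hh}/\Gamma_{ZZ}=11.1$, compared with the
decoupling estimate 9.65 of Ref.~\cite{CCH}.

For our benchmarks we take $\lambda_1=8$ and $\bar\lambda=0$. This choice gives
$m_{H^\pm}=m_A$ and hence a custodially symmetric potential. Unitarity then
requires $(8\pi-3\lambda_1)(8\pi-3\lambda_2)\ge4\lambda_1\lambda_2$, which
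holds for $\lambda_2\le0.8$. In Type~1, the fermion couplings of $h$ and $X$
are $\kappa_f=c-s\cot\beta$ and $y_X=s+c\cot\beta$. We quote the gluon fusion
rates in units of $\sigma_e$, {\it i.e.}\ $r_f=y_X^2\,\BR(X\to f)$, keeping the
$hh$, $WW$, $ZZ$ and $t\bar t$ widths. Table~\ref{tab:bench} lists three
points, together with {\tt T1BP5}, the benchmark of Ref.~\cite{Basler} with the
largest $hh$ rate.\footnote{We neglect the sub-percent CP admixtures of
{\tt T1BP5} and use the CP-conserving coupling~\cite{GunionHaber}
$vg_{hhX}/s=(3\xi+1)\,m_{12}^2/(s_\beta c_\beta)-\xi\,(m^2+2m_h^2)$, where
$\xi=(c-s\cot\beta)(c+s\tan\beta)$. The same formula provides an independent
check of Eq.~\eqref{eq:gfam}.}

\begin{table}[t]
\begin{tabular}{l|ccc|c}\toprule
&{\tt B1}&{\tt B2}&{\tt B3}&{\tt T1BP5}\\\hline
$m_X$ [GeV]&280&280&500&279.7\\
$s$&0.10&0.20&0.03&0.146\\\hline
$\tan\beta$&16.84&9.108&14.74&5.54\\
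$m_A$ [GeV]&274.5&259.9&496.7&265.6\\
$m_{12}^2$ [GeV$^2$]&4461&7330&16663&11435\\
$\lambda_2$&0.281&0.346&0.278&\\
$\kappa_V$&0.995&0.980&0.9995&0.989\\
$\kappa_f$&0.989&0.958&0.9975&0.963\\
$y_X$&0.159&0.308&0.098&0.324\\\hline
$vg_{hhX}/(sm_X^2)$&4.90&4.04&3.63&2.75\\
ceiling, Eq.~\eqref{eq:exact}&4.95&4.11&3.65&4.62\\
$\Gamma_{hh}/\Gamma_{ZZ}$&20.0&13.6&13.9&6.3\\
$\BR(X\to hh)$&0.86&0.81&0.58&0.66\\
$10^3\,r_{hh}$&21.7&76&5.5&69\\
$10^3\,r_{ZZ}$&1.09&5.6&0.40&11\\\bottomrule
\end{tabular}
\caption{Type 1 benchmarks with $\lambda_1=8$ and $m_{H^\pm}=m_A$. The derived
parameters are rounded. The last column is evaluated from the inputs of
Ref.~\cite{Basler}. The ceiling refers to $\Lambda=\Lambda_{\max}$ at the given
mass and mixing.\label{tab:bench}}
\end{table}

All three points lie within 2\% of the ceiling on $g_{hhX}$, whereas
{\tt T1BP5} reaches 60\% of it.
\begin{itemize}
\item {\tt B1 - Large\_hh\_to\_ZZ}: The $hh/ZZ$ ratio is three times that of
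{\tt T1BP5}. The point retains a third of its $hh$ rate with a tenth of its
$ZZ$ rate. The tree-level couplings of $h$ differ from the SM by about 1\% or
less.
\item {\tt B2 - Large\_hh\_rate}: The resonant $hh$ rate exceeds that of
{\tt T1BP5} by 10\%, while the $ZZ$ rate is halved. The price is a shift of
$\kappa_V$ from 0.99 to 0.98.
\item {\tt B3 - Heavy}: Although $t\bar t$ decays are open and the tree-level
couplings of $h$ deviate by only 0.25\% or less, $hh$ is the dominant decay.
The $hh/ZZ$ ratio exceeds the decoupling estimate by more than 40\%.
\end{itemize}
These points satisfy all tree-level theoretical constraints. We have not
confronted them with the direct searches, in particular those for $hh$ and
$A\to Zh$, or with the charged Higgs contribution to $h\to\gamma\gamma$. The
overall rates can be reduced by lowering $s$, which brings the $hh/ZZ$ ratio
closer to $R_{ZZ}$.

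\subsection{Type 2}
In Type~2 the mixing is tied to the fermion couplings of $h$. Let
$\epsilon=(n_h)_1+i(n_h)_2$, so that $|\epsilon|=s$. Up to complex conjugation,
the reduced up- and down-type couplings are $\xi_u=c+\epsilon\cot\beta$ and
$\xi_d=c-\epsilon\tan\beta$. Hence $s^2=|\xi_u-c|\,|\xi_d-c|$. Whenever the top
loop dominates, the rate from two nearly degenerate heavy states obeys
\begin{equation}
\sigma_{hh}\le|\xi_u-\kappa_V|\,|\xi_d-\kappa_V|
\left(1+\frac s2\right)^2K\,\sigma_e\,.
\end{equation}
The maximal Type~2 point of Ref.~\cite{Basler} has both states near 800~GeV.
At this mass, coupling differences of at most 0.03 imply
$\sigma_{hh}\le0.026\,\sigma_e$. Normalizing to $\sigma_e\approx0.45$~pb at
13~TeV~\cite{YR4}, this is about 12~fb. The small resonant rates of a heavy
Type~2 spectrum are therefore enforced by SM-like Higgs couplings, for any
potential and any amount of CP violation.

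\section{Conclusions}
\label{sec:conc}
We have determined the exact range of the neutral trilinear couplings of the
general 2HDM with a stable vacuum, at given masses, mixing angles and $Z_2$.
This replaces the scan over the potential by a one-dimensional maximization,
with three consequences for di-Higgs searches.

Firstly, a resonant $hh$ signal must be accompanied by a $ZZ$ or $Zh$ signal of
at least the size set by Eq.~\eqref{eq:rates}. A ratio above the decoupling
value of 9 does not rule out two doublets, but a violation of
Eq.~\eqref{eq:rates} does so at tree level.

Secondly, the leading coefficient $R_{ZZ}$ is optimal in the Type~1 model. The
extremal potentials are explicit, and they give $hh/ZZ$ ratios up to three
times that of the leading benchmark of Ref.~\cite{Basler}.

Thirdly, above the top threshold the resonant cross section is limited by
$1-\kappa_V^2$, independently of the top couplings and of any overlap between
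the two resonances.

Our limits concern the resonant part of the cross section. Interference with
the continuum and loop corrections to the trilinear couplings can be
important~\cite{Heinemeyer}, the latter especially for $\Lambda$ near
$\Lambda_{\max}$, and neither is included. The proof also relies on having two
doublets. It carries over to the tree-level NMSSM when neither $h$ nor $X$ has
a singlet component, since freezing the singlet at its VEV then leaves a stable
2HDM with the same two eigenstates. The case of general singlet mixing is not
covered here.

\end{document}
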